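\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\renewcommand{\phi}{\varphi}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Hyperbolic rank rigidity without a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hadamard manifold of curvature at most $-1$ and of constant positive
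hyperbolic rank is symmetric if the derivative of its rank bundle is $o(e^r)$
at distance $r$ from a point. No isometries are assumed. With $O(e^r)$ in
place of $o(e^r)$ the statement is false.
\end{abstract}

\section{Introduction}

We prove a hyperbolic rank rigidity theorem for manifolds that need not have
any isometries, and we determine the sharp growth rate at infinity under
which it holds.

\subsection{The rank bundle}

Let $M$ be a smooth Hadamard manifold of dimension $n\ge2$ with unit tangent
bundle $\pi:SM\to M$. For $v\in SM$ let $\ga_v$ be the geodesic with
$\ga_v'(0)=v$, and put
$$K_v=-R(\cdot,v)v:v^\perp\to v^\perp,$$
so that the Jacobi equation is $J''=KJ$. Denote by $E(v)\subset v^\perp$ the
space of initial values of parallel fields $e$ along $\ga_v$ that satisfy
$Ke=e$ at all times. The number $\dim E(v)$ is the {\em hyperbolic rank} of $v$.

If the rank does not depend on $v$, then $E$ is a smooth subbundle of
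$\pi^*TM$, see Lemma~\ref{lem:smooth}. We call it the {\em rank bundle} and
write $\Pi$ for the orthogonal projection onto $E$. The norm of the covariant
derivative $\nabla\Pi$ is taken with respect to the Sasaki metric on $SM$.
We fix $o\in M$ and put
$$\tau(r)=\max\{|\nabla\Pi|(v):\ v\in SM,\ d(o,\pi(v))=r\}.$$
In a rank one symmetric space $\tau$ is constant.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $M$ be a Hadamard manifold of constant positive hyperbolic rank with
sectional curvature at most $-c^2$, where $1/2<c\le1$. If
\begin{equation}\label{eq:growth}
\tau(r)=o\bigl(e^{(2c-1)r}\bigr)\quad\text{as}\quad r\to\infty,
\end{equation}
then $M$ is a rank one symmetric space. In particular, for curvature at most
$-1$ it suffices that $\tau(r)=o(e^r)$.
\end{thm}

There is no lower curvature bound in Theorem~\ref{thm:main}, and for $c<1$ the
value $-1$ need not be extremal. When the geometry is bounded, the hypotheses
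follow from a gap condition on the Jacobi operator.

\begin{cor}\label{cor:gap}
Let $M$ be a Hadamard manifold with sectional curvature at most $-c^2<-1/4$ and
with bounded $R$ and $\nabla R$. Suppose that $E(v)\neq0$ for some $v$, and that
there are $T,\delta>0$ such that
$$\int_{-T}^T|Kw-w|^2\,dt\ge\delta$$
for every geodesic $\ga$ and every parallel unit field $w$ orthogonal to $\ga'$
and to $E(\ga')$. Then $M$ is a rank one symmetric space.
\end{cor}

For $c=1$, condition (\ref{eq:growth}) is optimal.

\begin{thm}\label{thm:examples}
Let $n=2m\ge4$. There is a family $g_s$, $-1/3<s\le1$, of complete real analytic
metrics on $\R^n$ such that $g_0$ is real hyperbolic, $g_1$ is complex
hyperbolic, and for $s\neq0,1$
\begin{itemize}
\item[(i)] the sectional curvatures of $g_s$ lie between $-1$ and $-1-3s$;
\item[(ii)] every unit vector has hyperbolic rank $n-2$;
\item[(iii)] $\tau(r)=O(e^r)$;
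\item[(iv)] $g_s$ is not locally homogeneous.
\end{itemize}
\end{thm}

Hamenst\"adt \cite{H} proved that a closed manifold of curvature at most $-1$ is
locally symmetric if all its geodesics have positive hyperbolic rank, even for
a weaker notion of rank defined by Jacobi fields. For closed manifolds of
curvature at least $-1$, rigidity was proved under additional assumptions by
Constantine \cite{Cs} and by Connell, Nguyen and Spatzier \cite{CNS}. Lin
\cite{L} treated three-manifolds of finite volume. In infinite volume, positive
rank alone is not enough. Connell \cite{Cn} found a non-symmetric example in his
study of homogeneous spaces, and Lin and Schmidt \cite{LS} constructed examples
that are not locally homogeneous.

Each of these rigidity theorems assumes a quotient of finite volume or a
transitive group. This leaves the problem of what can take the place of the
group, and Theorems~\ref{thm:main} and \ref{thm:examples} give a sharp answer
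for constant rank and curvature at most $-1$. We do not treat manifolds whose
rank varies, so Theorem~\ref{thm:main} does not contain the theorem of \cite{H}.
We also do not know whether the exponent $2c-1$ is optimal for $c<1$.

The simplest non-symmetric manifolds of positive rank are the warped products
$dt^2+e^{2t}h$ and $dt^2+\cosh^2\!t\;h$, in which all planes containing
$\partial_t$ have curvature $-1$. The metrics $g_s$, $s\neq0$, have no such
direction at any point. Thus excluding warped products does not restore
rigidity, even for analytic metrics with pinching arbitrarily close to $1$.
These metrics are constructed in sect.~\ref{sect:models}.

The proof of Theorem~\ref{thm:main} has three steps. In sect.~\ref{sect:planes}
we show that $v$ and any $e\in E(v)$ are tangent to a totally geodesic
hyperbolic plane $P$. The nearby planes give a finite dimensional space of
normal fields along $P$, which is described in sect.~\ref{sect:deformations}.
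In the second step, sect.~\ref{sect:splitting}, we let the horocyclic vector
fields of $P$ act on functionals on this space. This splits the normal bundle
of $P$ as $N_0\oplus W$, where the Jacobi operator is parallel on $N_0$. In the
third step, sect.~\ref{sect:complement}, we show that $W=0$. The reason is that
the deformations in $W$ which vanish at a point $q\in P$ hardly change as $q$
runs around a large circle.

Two ideas in the proof come from hyperbolic dynamics. Invariant objects of the
wrong growth rate are shown to vanish, as in the work of Kanai \cite{K}, and the
estimate in the third step is a form of the bunching argument of \cite{HPS}.

\tableofcontents

\section{The model spaces}\label{sect:models}

\subsection{Quotients by a Killing field}

Write $s=\ep a^2$ with $\ep=\pm1$ and $a\ge0$. On $\R^2\oplus\C^m$ consider the
quadratic form and the skew operator
$$\ip{\zeta}{\zeta}=-p^2-\ep q^2+|z|^2,\qquad
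A\zeta=(-\ep q,\,p,\,iaz),\qquad\zeta=(p,q,z).$$
The quadric $\ip\zeta\zeta=-1$ has constant curvature $-1$. It is Lorentzian for
$\ep=1$ and Riemannian for $\ep=-1$. It contains the hyperbolic space $\hyp^{n}$
of points $\zeta=(\cosh r,0,u\sinh r)$, $u\in S^{2m-1}$, along which
$$\ip{A\zeta}{A\zeta}=-\ep f^2,\qquad f^2=1+(1-s)\sinh^2r\ge1.$$
The field $A\zeta$ is transverse to $\hyp^n$, so $(t,\zeta)\mapsto e^{tA}\zeta$
is a local diffeomorphism from $\R\times\hyp^n$ to the quadric. The pulled back
metric is invariant under translations in $t$. We define $g_s$ by requiring the
projection $\R\times\hyp^n\to\hyp^n$ to be a semi-Riemannian submersion.
Explicitly,
\begin{equation}\label{eq:metric}
g_s=dr^2+\sinh^2r\,(g_{S^{2m-1}}-\eta^2)+\frac{\sinh^2r\cosh^2r}{f^2}\,\eta^2,
\end{equation}
where $\eta=\ip{iu}{du}$. This metric is Riemannian and real analytic. It is
complete because $r$ is the distance from the origin. For $s=0$ and $s=1$,
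(\ref{eq:metric}) is the usual expression for $\hyp^n$ and $\C\hyp^m$.

\subsection{Curvature}

Let $\wt x$ denote the horizontal lift of a tangent vector $x$. Define a 2-form
by $\Om(x,y)=\ip{A\wt x}{\wt y}$, and a skew operator by
$g_s(\Om x,y)=\Om(x,y)$.

\begin{lem}\label{lem:omega}
The singular values of $\Om$ are $a$ and $a/f$. For orthonormal $x,y$ the
sectional curvature of $g_s$ is $-1-3\ep f^{-2}\Om(x,y)^2$, and for all $w,x,y$
\begin{equation}\label{eq:nabla_omega}
(\nabla_w\Om)(x,y)=\Om(w,x)\,d\log f(y)-\Om(w,y)\,d\log f(x).
\end{equation}
\end{lem}

\begin{proof}
The horizontal space at $(\cosh r,0,u\sinh r)$ is the orthogonal sum of the
complex orthogonal complement of $u$ in $\C^m$, where $A=ia$, and the plane with
orthonormal basis
$$\wt x_1=(\sinh r,\,0,\,u\cosh r),\qquad
\wt x_2=f^{-1}(0,\,\ep a\sinh r,\,iu\cosh r).$$
Since $\ip{A\wt x_1}{\wt x_2}=a/f$, the first claim follows.

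Extend $x,y$ to fields that are parallel at the given point, and let $D$ be the
flat derivative of $\R^2\oplus\C^m$. Then $D_{\wt w}\wt x$ has no horizontal
part. Differentiating $\ip{\wt x}{\zeta}=\ip{\wt x}{A\zeta}=0$, we find
$$D_{\wt w}\wt x=g_s(w,x)\,\zeta+\ep f^{-2}\Om(w,x)\,A\zeta.$$
Together with $\ip{A\wt x}{A\zeta}=-\ep f\,df(x)$, this gives
(\ref{eq:nabla_omega}). It also shows that the vertical part of $[\wt x,\wt y]$
is $\beta=2\ep f^{-2}\Om(x,y)A\zeta$. By O'Neill's formula \cite[Ch.~7]{O}, the
sectional curvature equals $-1+\frac34\ip\beta\beta=-1-3\ep f^{-2}\Om(x,y)^2$.
\end{proof}

Curvature tensors of this form are almost isotropic in the sense of \cite{SSS}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
By Lemma~\ref{lem:omega}, the sectional curvatures at a point fill the interval
with ends $-1$ and $-1-3s/f^2$. This proves (i), and also (iv) because $f$ is not
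constant. By polarization,
$$K_vw=w+3\ep f^{-2}\,\Om(v,w)\,\Om v,\qquad w\perp v,$$
and $\Om v\neq0$. By (\ref{eq:nabla_omega}), the field $f\,\Om\ga'$ is parallel
along every geodesic $\ga$. Hence $E(v)=\{v,\Om v\}^\perp$, which proves (ii).

Since $d\log f$ is bounded, so are $\Om$ and $\nabla\Om$. On the other hand,
$|\Om v|\ge a/f$. Thus the section $v\mapsto\Om v/|\Om v|$ has covariant
derivative $O(f)=O(e^r)$, and (iii) follows.
\end{proof}

\section{Hyperbolic planes}\label{sect:planes}

From now on $M$ satisfies the assumptions of Theorem~\ref{thm:main}.

\subsection{Jacobi fields}

Let $J$ be a Jacobi field orthogonal to a geodesic. Since $K\ge c^2$, the
function $|J|$ is convex, and $|J|''\ge c^2|J|$ where $J\neq0$. If $J(0)=0$, then
\begin{equation}\label{eq:rauch}
|J'(0)|\le c\,|J(t)|/\sinh ct\qquad\text{for } t>0.
\end{equation}

\begin{lem}\label{lem:jacobi}
If $|J(t)|=o(e^{c|t|})$ as $|t|\to\infty$, then $J=0$.
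\end{lem}

\begin{proof}
By the maximum principle, $|J(t)|\le\max|J(\pm T)|\cosh ct/\cosh cT$ for
$|t|\le T$. Let $T\to\infty$.
\end{proof}

Since $2c-1\le c\le1$, condition (\ref{eq:growth}) implies that along every
geodesic
\begin{equation}\label{eq:along}
|\nabla\Pi|(\ga'(t))=o(e^{c|t|})\qquad\text{as } |t|\to\infty.
\end{equation}

\subsection{Derivatives of the rank bundle}

Let $T_t$ be the parallel translation along $\ga_v$. For $T>0$ put
$$G_T(v)=\int_{-T}^TT_t^{-1}(K_{\ga_v'(t)}-1)^2\,T_t\,dt:v^\perp\to v^\perp.$$

\begin{lem}\label{lem:smooth}
If the rank is constant, then $E$ is a smooth subbundle of $\pi^*TM$.
\end{lem}

\begin{proof}
The spaces $\ker G_T(v)$ decrease to $E(v)$ as $T$ grows. Given $v_0$, choose $T$
with $\ker G_T(v_0)=E(v_0)$. For $v$ near $v_0$, the kernel of $G_T(v)$ contains
$E(v)$ and has dimension at most $\dim E(v_0)=\dim E(v)$. Thus near $v_0$ the
bundle $E$ is the kernel of a smooth operator of constant rank.
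\end{proof}

\begin{lem}\label{lem:algebra}
For $e,f,f'\in E(v)$ we have $R(v,e)e=-|e|^2v$ and $\ip{R(v,e)f}{f'}=0$.
\end{lem}

\begin{proof}
The tensor $S(x,y)z=R(x,y)z+\ip yzx-\ip xzy$ has the symmetries of a curvature
tensor, and $S(e,v)v=0$. Move $v$ in its tangent sphere with velocity $w\perp v$,
keeping $e$ in $E$. We obtain
$$S(\dot e,v)v+S(e,w)v+S(e,v)w=0.$$
The scalar product with $e$ gives $2\ip{S(v,e)e}{w}=0$. Since also
$\ip{S(v,e)e}{v}=0$, we have $S(v,e)e=0$, which is the first claim. Consequently
$\ip{R(v,e)f}{f'}=\ip{S(v,e)f}{f'}$ is alternating in $e,f,f'$, and it vanishes by
the first Bianchi identity.
\end{proof}

Let $F(v)$ be the orthogonal complement of $\R v\oplus E(v)$. Both $E$ and $F$
are parallel along geodesics. An upper index will denote the orthogonal
projection to the respective subspace. For $e\in E(v)$ and $y\perp v$ put
$$a_e(y)=((\nabla_{y^{\rm hor}}\Pi)e)^F,\qquad
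b_e(y)=((\nabla_{y^{\rm ver}}\Pi)e)^F,$$
where $y^{\rm hor},y^{\rm ver}\in T_vSM$ are the horizontal and vertical lifts.
The norms of $a_e$ and $b_e$ are at most $|\nabla\Pi|\,|e|$.

The set $Z=\{(v,e):e\in E(v),\ |e|=1\}$ is a closed submanifold of the bundle of
orthonormal 2-frames. Write a tangent vector to that bundle as
$(\dot x,\dot v,\dot e)$, where $\dot v$, $\dot e$ are covariant derivatives.
Differentiating $\Pi e=e$ and counting dimensions, we see that it is tangent to
$Z$ if and only if
\begin{equation}\label{eq:tangent}
\dot e^F=a_e(\dot x-\ip{\dot x}{v}v)+b_e(\dot v).
\end{equation}

\subsection{Existence of planes}

\begin{lem}\label{lem:ab}
For every $(v,e)\in Z$ we have $a_e(e)=b_e(e)=0$.
\end{lem}

\begin{proof}
Extend $e$ to a parallel field along $\ga=\ga_v$. For $\lambda(t)=\exp(\pm t)$
the field $\lambda e$ is Jacobi, so it comes from a variation $\ga_s$ by unit
speed geodesics. Choose parallel unit fields $e_s\in E(\ga_s')$ depending smoothly
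on $s$, with $e_0=e$. By Lemma~\ref{lem:algebra}, their derivative $\dot e$ at
$s=0$ satisfies
\begin{equation}\label{eq:edot}
\dot e'=R(\ga',\lambda e)e=-\lambda\ga'.
\end{equation}
Thus $\dot e^F=\lambda a_e(e)+\lambda'b_e(e)$ is parallel along $\ga$. It follows
that $|a_e(e)\pm b_e(e)|$ is a constant multiple of $\exp(\mp t)$. By
(\ref{eq:along}) both constants are zero.
\end{proof}

\begin{pro}\label{pro:planes}
For every $(v,e)\in Z$, the surface $P=\exp(\R v+\R e)$ is totally geodesic and
isometric to $\hyp^2$. Every orthonormal frame of $P$ belongs to $Z$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:ab} and (\ref{eq:tangent}), the vector field $(0,e,-v)$ is
tangent to $Z$. Hence the frame $(v_\theta,e_\theta)$ obtained by rotating $(v,e)$
through any angle $\theta$ lies in $Z$. Extend $e_\theta$ as a parallel field
along $\ga_\theta=\ga_{v_\theta}$. The Jacobi field of the variation $\ga_\theta$
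is then $\sinh t\cdot e_\theta$, so the metric of $P$ is
$dt^2+\sinh^2t\,d\theta^2$.

The tangent frame $(\ga_\theta',e_\theta)$ is parallel in $t$, and
$\nabla_\theta\ga_\theta'=\cosh t\cdot e_\theta$. Equation (\ref{eq:edot}) with
$\lambda=\sinh t$ and initial value $-v_\theta$ gives
$\nabla_\theta e_\theta=-\cosh t\cdot\ga_\theta'$. Thus $P$ is totally geodesic.
Along any geodesic of $P$, the unit normal within $P$ is parallel in $M$ and is
fixed by $K$. This proves the last claim.
\end{proof}

\section{Deformations of a plane}\label{sect:deformations}

We fix a plane $P$ as in Proposition~\ref{pro:planes} and denote its normal
bundle by $N$.

\subsection{The space of deformations}

A curve in $Z$ that starts at a frame of $P$ determines a smooth family of totally
geodesic isometric embeddings $\iota_s:P\to M$, with $\iota_0$ the inclusion. The
normal part $Y$ of $\partial_s\iota_s|_{s=0}$ is called a {\em deformation} of $P$.
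It depends linearly on the velocity of the curve, so the deformations form a vector
space $\cD$. This space does not depend on the initial frame, because $\iota_s$
moves every frame of $P$ within $Z$.

\begin{lem}\label{lem:jets}
Every $Y\in\cD$ is a Jacobi field along every geodesic of $P$. For any orthonormal
frame $(v,e)$ at $x\in P$, the map $Y\mapsto(Y(x),\nabla_vY,\nabla_eY)$ is an
isomorphism of $\cD$ onto
$$\{(y,y_1,y_2)\in N_x^3:\ y_2^F=a_e(y)+b_e(y_1)\}.$$
\end{lem}

\begin{proof}
The splitting $TP\oplus N$ is parallel along $P$ and is preserved by $K_u$ for all
$u\in SP$. So the normal part of a Jacobi field is a Jacobi field. This gives the
first claim, and shows that $Y$ is determined by its 1-jet at $x$. For a curve with
velocity $(\dot x,\dot v,\dot e)$ this 1-jet is $(\dot x^N,\dot v^N,\dot e^N)$. It
remains to apply (\ref{eq:tangent}) and Lemma~\ref{lem:ab}.
\end{proof}

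Put $E_0=E\cap N$, so that $N=E_0\oplus F$ at every $v\in SP$. By
Lemma~\ref{lem:jets}, the vectors $Y(x)$, $\nabla_vY$ and $(\nabla_eY)^{E_0}$ can be
prescribed arbitrarily, and they determine $Y$.

\subsection{Functionals and their weights}

Orient $P$, identify $SP$ with the bundle of positive orthonormal frames $(v,e)$,
and let $\Sigma$ be its universal cover. Let $X$ and $H$ be the vector fields on
$\Sigma$ given by parallel translation in the directions $v$ and $e$, and let $V$
generate the rotation from $v$ to $e$. Then
$$[V,X]=H,\qquad[V,H]=-X,\qquad[X,H]=-V.$$
For the horocyclic fields $U=V-H$ and $L=V+H$ we have
\begin{equation}\label{eq:sl2}
[X,U]=U,\qquad[X,L]=-L,\qquad[L,U]=2X.
\end{equation}
We pull $N$ back to $\Sigma$ and use the same letters for covariant derivatives.
For $Y\in\cD$ we have $XY=\nabla_vY$, $HY=\nabla_eY$, and
\begin{equation}\label{eq:rules}
VY=0,\qquad VXY=HY,\qquad XXY=KY,\qquad HXY=K'Y,
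\end{equation}
where $K'$ is a smooth endomorphism of $N$ over $\Sigma$, independent of $Y$. The
last formula holds because the symmetric part of $\nabla^2Y$ is given by the Jacobi
equation and its skew part by the curvature of $N$.

By a {\em functional} we mean a smooth map $\phi:\Sigma\to\cD^*$. It has {\em weight}
$j$ if $X\phi=j\phi$. By (\ref{eq:sl2}), $U$ raises the weight by one and $L$ lowers
it by one. We call $\phi$ {\em basic} if
$$\phi(Y)=\ip{XY}{p}+\ip Yq$$
for smooth sections $p,q$ of $N$ over $\Sigma$. These sections are unique by
Lemma~\ref{lem:jets}, and $p$ is called the {\em symbol} of $\phi$. The same notions
apply on any open subset of $\Sigma$ that is a union of orbits of $X$.

\begin{lem}\label{lem:symbol}
A basic functional of weight $j$ is determined by its symbol $p$, and
$(X-j)^2p=Kp$. If $j\neq0$ and $p$ is the symbol of basic functionals of both
weights $j$ and $-j$, then
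\begin{equation}\label{eq:eigen}
Xp=0,\qquad Kp=j^2p.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{eq:rules}), the equation $X\phi=j\phi$ means that $Xp+q=jp$ and
$Kp+Xq=jq$. This gives the first claim. Subtracting $(X-j)^2p=Kp$ from
$(X+j)^2p=Kp$, we obtain the second.
\end{proof}

Conversely, a section $p$ satisfying (\ref{eq:eigen}) with $j>0$ defines the basic
functionals
$$\phi_p^\pm(Y)=\ip{XY\pm jY}{p}$$
of weights $\pm j$. Let $\equiv$ denote equality up to terms of the form $\ip Yq$.
From (\ref{eq:rules}) we get
\begin{equation}\label{eq:UL}
\begin{aligned}
U\phi_p^+&\equiv(1-j)\ip{HY}{p}+\ip{XY}{Vp-Hp},\\
L\phi_p^-&\equiv(1-j)\ip{HY}{p}+\ip{XY}{Vp+Hp},\\
L\phi_p^+&\equiv(1+j)\ip{HY}{p}+\ip{XY}{Vp+Hp},\\
U\phi_p^-&\equiv(1+j)\ip{HY}{p}+\ip{XY}{Vp-Hp}.
\end{aligned}
\end{equation}

\section{A splitting of the normal bundle}\label{sect:splitting}

\subsection{Horizontally parallel sections}

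Let $\cP$ be the space of sections $z$ of $N$ over $\Sigma$ with $Xz=Hz=0$. The
scalar product of two such sections is constant, since $[X,H]=-V$. The curvature of
the pulled back bundle vanishes when one argument is $V$. Hence $XVz=VXz-Hz$ and
$HVz=VHz+Xz$, and therefore
$$V\cP\subset\cP.$$

\begin{pro}\label{pro:first}
The bundle $E_0$ over $\Sigma$ is spanned by a subspace $\cQ_1\subset\cP$. For every
$f\in\cQ_1$ we have $L\phi_f^+=U\phi_f^-$.
\end{pro}

\begin{proof}
The flow of $X$ is free and proper. So any vector of $E_0$ extends to a section $f$
of $E_0$ with $Xf=0$, defined on an open union of orbits. It satisfies
(\ref{eq:eigen}) with $j=1$. By (\ref{eq:UL}), the functional
$$L\phi_f^+-U\phi_f^-$$
is basic, of weight $0$, with symbol $2Hf$. By Lemma~\ref{lem:symbol}, $Hf$ is a
Jacobi field along every orbit, and hence so is $(Hf)^F$. Since
$|(Hf)^F|\le|\nabla\Pi|\,|f|$, it follows from (\ref{eq:along}) and
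Lemma~\ref{lem:jacobi} that $(Hf)^F=0$.

Thus the second fundamental form of $E_0\subset N$ vanishes on $X$ and on $H$. By the
Gauss equation, the curvature of the induced connection on $E_0$ is the projection of
the curvature of $N$. The only component of the latter that can be nonzero is
$R(v,e)$, and its projection to $E_0$ vanishes by Lemma~\ref{lem:algebra}. So $E_0$ is
flat. Let $\cQ_1$ be the space of its parallel sections over the simply connected
manifold $\Sigma$. They satisfy $Xf=Hf=0$. For such $f$ the functional
$L\phi_f^+-U\phi_f^-$ has symbol zero, so it vanishes.
\end{proof}

For $f\in\cQ_1$ we put $\psi_f=L\phi_f^+=U\phi_f^-$. By (\ref{eq:UL}),
\begin{equation}\label{eq:psi}
\psi_f(Y)\equiv2\ip{HY}{f}+\ip{XY}{Vf}.
\end{equation}

\subsection{An induction on the weight}

For an integer $j\ge1$ let $\cP_j=\{z\in\cP:Kz=j^2z\}$. Note that
$\cQ_1\subset\cP_1$.

Let $z\in\cP_j$. If $j=1$, then by (\ref{eq:UL}) the functionals $U\phi_z^+$ and
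$L\phi_z^-$ are basic with the same symbol $z_+=Vz$. If $j\ge2$, then $z$ takes values
in $F$, so $\ip{HY}{z}\equiv\ip{XY}{b_e^*z}$ by Lemma~\ref{lem:jets}, where $b_e^*$ is
the adjoint of $b_e:N\to F$. In this case all four functionals (\ref{eq:UL}) are basic.
The first two have the symbol $z_+$ and the last two have the symbol $z_-$, where
$$z_+=Vz-(j-1)b_e^*z,\qquad z_-=Vz+(j+1)b_e^*z.$$
By Lemma~\ref{lem:symbol}, we have $Xz_\pm=0$ and $Kz_\pm=(j\pm1)^2z_\pm$, and
\begin{equation}\label{eq:ladder}
U\phi_z^+=\phi_{z_+}^+,\quad L\phi_z^-=\phi_{z_+}^-,\quad
L\phi_z^+=\phi_{z_-}^+,\quad U\phi_z^-=\phi_{z_-}^-.
\end{equation}
Here and below $z_-$ is used only for $j\ge2$, and then
\begin{equation}\label{eq:Vz}
2j\,Vz=(j+1)z_++(j-1)z_-.
\end{equation}

\begin{lem}\label{lem:induction}
The rule $\cQ_{j+1}=\{z_+:z\in\cQ_j\}$ defines subspaces $\cQ_j\subset\cP_j$ for all
$j\ge1$. Moreover, $z_-\in\cQ_{j-1}$ for every $z\in\cQ_j$, $j\ge2$.
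\end{lem}

\begin{proof}
We have $\cQ_2=V\cQ_1\subset\cP_2$. Let $j\ge2$, and suppose that
$\cQ_j\subset\cP_j$ and that both claims hold for smaller indices. Take $z\in\cQ_j$.

If $j=2$, then $Xz_-=0$ and $Kz_-=z_-$, so $z_-$ takes values in $E_0$, while $z_+$ is
orthogonal to $E_0$. By (\ref{eq:Vz}), $z_-=4(Vz)^{E_0}$. The section $Vz\in\cP$ has
constant scalar products with the elements of $\cQ_1$. Hence $z_-\in\cQ_1$.

If $j\ge3$, write $z=y_+$ with $y\in\cQ_{j-1}$. By (\ref{eq:sl2}) and
(\ref{eq:ladder}),
$$\phi_{z_-}^+=LU\phi_y^+=UL\phi_y^++2(j-1)\phi_y^+.$$
Since $y_-\in\cQ_{j-2}$, comparing symbols gives
$z_-=(y_-)_++2(j-1)y\in\cQ_{j-1}$.

In both cases $Vz$ and $z_-$ lie in $\cP$. So does $z_+$ by (\ref{eq:Vz}), and
$\cQ_{j+1}\subset\cP_{j+1}$.
\end{proof}

The spaces $\cQ_j$ are pointwise orthogonal, so only finitely many are nonzero. Their
sum $\cQ$ spans a subbundle $N_0\subset N$ over $\Sigma$ that contains $E_0$. It is
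annihilated by $X$ and $H$, and $V\cQ\subset\cQ$ by (\ref{eq:Vz}) and
Lemma~\ref{lem:induction}. Therefore $N_0$ is the pullback of a parallel subbundle over
$P$, which we also denote by $N_0$. Let $W$ be its orthogonal complement in $N$. Both
$N_0$ and $W$ are preserved by $K_v$ for all $v\in SP$.

\begin{rem}
Let $P$ be a real hyperbolic plane in $\C\hyp^2$ with complex structure $I$. Then
$\cQ_1=\R\,Ie$, $\cQ_2=\R\,Iv$, $\cQ_3=0$ and $W=0$.
\end{rem}

\subsection{Deformations in the complement}

\begin{pro}\label{pro:complement}
There is a subspace $\cD_W\subset\cD$ consisting of sections of $W$ such that for every
$x\in P$ and every unit $v\in T_xP$ the map
$$\cD_W\to W_x\oplus W_x,\qquad Y\mapsto(Y(x),\nabla_vY),$$
is an isomorphism. If $Y\in\cD_W$ and $Y(x)=0$, then for every unit $u\in T_xP$
\begin{equation}\label{eq:gradient}
|\nabla_uY|\le(1+|\nabla\Pi|(v))\,|\nabla_vY|.
\end{equation}
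\end{pro}

\begin{proof}
Let $\Phi$ be the finite dimensional space spanned by the functionals $\phi_z^\pm$,
$z\in\cQ_j$, $j\ge1$, and $\psi_f$, $f\in\cQ_1$. It is invariant under $X$, $U$ and $L$.
This follows from (\ref{eq:ladder}), Lemma~\ref{lem:induction} and the identities
$$U\psi_f=LU\phi_f^+-2\phi_f^+,\qquad L\psi_f=UL\phi_f^--2\phi_f^-.$$
Hence for fixed $Y\in\cD$, the functions $\phi(Y)$, $\phi\in\Phi$, satisfy a homogeneous
linear differential system along any path in $\Sigma$. If all of them vanish at one
point, they vanish everywhere. Let $\cD_W$ be the space of $Y$ for which they vanish.

At a given point of $\Sigma$, the equations $\phi_z^\pm(Y)=0$ say that $Y$ and $XY$ lie
in $W$. By (\ref{eq:psi}), the equations $\psi_f(Y)=0$ express $(HY)^{E_0}$ in terms of
$Y$ and $XY$. The first claim now follows from Lemma~\ref{lem:jets}. Finally, let
$Y\in\cD_W$ with $Y(x)=0$. Since $W$ is parallel and $W_x\subset F(v)$, the same lemma
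gives $\nabla_eY=b_e(\nabla_vY)$. This implies (\ref{eq:gradient}).
\end{proof}

\section{Vanishing of the complement}\label{sect:complement}

\subsection{A map to a Grassmannian}

\begin{pro}\label{pro:vanishing}
We have $W=0$.
\end{pro}

\begin{proof}
Suppose that $W$ has rank $k>0$. Fix $x\in P$ and give $\cD_W$ the Euclidean norm
$\|Y\|^2=|Y(x)|^2+|\nabla Y(x)|^2$. By Proposition~\ref{pro:complement}, the spaces
$$\cK_q=\{Y\in\cD_W:\ Y(q)=0\},\qquad q\in P,$$
define a smooth map $\cK$ from $P$ to the Grassmannian of $k$-planes in $\cD_W$. Its
derivative in a direction $u\in T_qP$ is the linear map $\cK_q\to\cD_W/\cK_q$ that sends
$Y$ to the class of any $\wt Y\in\cD_W$ with $\wt Y(q)=-\nabla_uY$.

We estimate this derivative for unit $u$ and $Y$. Let $\rho=d(x,q)\ge1$, let $\ga$ be
the geodesic from $x$ to $q$, and put $v=\ga'(\rho)$. The field $Y$ is Jacobi along $\ga$
and vanishes at $q$. So $|\nabla_vY|\le c/\sinh c\rho$ by (\ref{eq:rauch}), and by
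(\ref{eq:gradient})
$$|\nabla_uY|\le\frac{c\,(1+|\nabla\Pi|(v))}{\sinh c\rho}.$$
There is a Jacobi field along $\ga$ with values in $W$ that vanishes at $x$ and equals
$-\nabla_uY$ at $q$. By Proposition~\ref{pro:complement} it extends to some
$\wt Y\in\cD_W$. Applying (\ref{eq:rauch}) and (\ref{eq:gradient}) at $x$, we get
$\|\wt Y\|\le C|\nabla_uY|/\sinh c\rho$, with $C$ independent of $q$. Therefore
$$\|d\cK_q\|\le\frac{C\,(1+|\nabla\Pi|(v))}{\sinh^2c\rho}.$$

The difference $d(o,q)-\rho$ is bounded. Since $c>1/2$, condition (\ref{eq:growth})
shows that $\|d\cK_q\|=o(e^{-\rho})$, uniformly on the circle of radius $\rho$ around $x$
in $P$. This circle has length $2\pi\sinh\rho$. Hence the length of its image under $\cK$
tends to zero as $\rho\to\infty$.

Now fix a geodesic $\sigma$ in $P$ with $\sigma(0)=x$. The distance between
$\cK_{\sigma(\rho)}$ and $\cK_{\sigma(-\rho)}$ tends to zero. So there are
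$\rho_i\to\infty$ and unit vectors $Y_i^\pm\in\cK_{\sigma(\pm\rho_i)}$ such that both
sequences converge to the same unit vector $Y\in\cD_W$. By convexity,
$|Y_i^\pm(\sigma(\pm t))|\le1$ for $0\le t\le\rho_i$. Thus $Y$ is a bounded Jacobi field
along $\sigma$, and it vanishes along $\sigma$ by Lemma~\ref{lem:jacobi}. By
Proposition~\ref{pro:complement}, $Y=0$. This contradicts $\|Y\|=1$.
\end{proof}

\begin{rem}
The assumption $c>1/2$ is needed in Proposition~\ref{pro:vanishing}. Rescale $\C\hyp^m$,
$m\ge2$, to have curvature in $[-1,-1/4]$. Then the rank is one, $P$ is a complex line,
and $W=N\neq0$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in SM$, choose a unit vector $e\in E(v)$, and let $P$ be the plane given by
Proposition~\ref{pro:planes}. By Proposition~\ref{pro:vanishing}, its normal bundle is
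spanned by the spaces $\cQ_j$. Together with $e$, they give a parallel frame of
$(\ga_v')^\perp$ in which $K$ is diagonal with constant entries. Hence
$(\nabla_vR)(\cdot,v)v=0$ for every $v$. It is classical that this identity is equivalent
to $\nabla R=0$, see \cite[Ch.~2]{B}. Since $M$ is complete, simply connected and
negatively curved, it is a rank one symmetric space.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Since $E(v)\neq0$ for some $v$, we have $c\le1$. By assumption, $\ker G_T(v)=E(v)$ for all
$v$, and the other eigenvalues of $G_T(v)$ are at least $\delta$. As $SM$ is connected,
the rank is constant and positive.

Extend $G_T$ to $\pi^*TM$ by $G_T(v)v=v$. The bound on $R$ controls the derivatives of the
geodesic flow and of the parallel translations $T_t$ for $|t|\le T$. Together with the
bound on $\nabla R$, this shows that $\nabla G_T$ is bounded. From $G_T\Pi=0$ we get
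$G_T\nabla\Pi=-(\nabla G_T)\Pi$, so $(1-\Pi)\nabla\Pi$ is bounded. The derivative
$\nabla\Pi$ is the sum of this operator and its adjoint. Thus $\tau$ is bounded, and
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
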